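\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\lrg}[1]{\langle #1\rangle}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cf}{\operatorname{cf}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{examp}[theor]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Classifying graph $C^*$-algebras of arbitrary cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify simple, AF, and unital graph $C^*$-algebras with no separability assumption. A simple graph $C^*$-algebra is determined up to Morita equivalence by its ordered $K$-theory together with the number of vertices emitting exactly $\lambda$ edges, for each uncountable cardinal $\lambda$. We find the range of this invariant when such vertices are present; every abelian group occurs as $K_0$. An AF graph $C^*$-algebra is determined by its dimension group together with a family of positive elements at each uncountable emitter. A unital graph $C^*$-algebra is determined by its filtered $K$-theory together with finitely many marked ideals and cardinals. In all three cases we also decide isomorphism. As an application, we identify the AF-algebras that are Morita equivalent to $C^*$-algebras of row-finite graphs, and show that their dimension groups classify them.
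\end{abstract}

\maketitle

\section{Introduction}

Three theorems are at the center of the classification of $C^*$-algebras of countable graphs. The AF graph $C^*$-algebras are classified by Elliott's theorem \cite{Ell}. A simple graph $C^*$-algebra that is not AF is classified by the Kirchberg--Phillips theorem \cite{Ph}. The unital graph $C^*$-algebras were classified by Eilers, Restorff, Ruiz, and S{\o}rensen \cite{ERRS}. Classification is also the main tool for recognizing graph $C^*$-algebras. Drinen showed that each separable AF-algebra is Morita equivalent to one \cite{Dri}, and Eilers, Katsura, Ruiz, and Tomforde used classification to decide which unital separable AF-algebras are isomorphic to one \cite{EKRT}.

Without separability the general theory breaks down. Katsura found nonisomorphic AF-algebras with the same Bratteli diagram \cite{Kat}. Farah and Katsura constructed, for each uncountable cardinal $\kappa$, a family of $2^\kappa$ nonisomorphic simple AF-algebras of density $\kappa$, all with the Elliott invariant and Cuntz semigroup of the CAR algebra \cite{FK}. Positive results have concerned special families, such as tensor products of matrix algebras. Uncountable graphs give a much larger supply of nonseparable algebras, including prime $C^*$-algebras that are not primitive \cite{AT}. Many of their properties follow from the countable case by direct limits \cite{Go}, but isomorphism does not. Moreover, Abrams and Rangaswamy showed, for Leavitt path algebras, that a vertex emitting uncountably many edges cannot be desingularized \cite{AR}. This suggests the following question.

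\medskip
\noindent\textbf{Question:} Can graph $C^*$-algebras be classified without assuming separability, and if so, what must be added to $K$-theory?
\medskip

We answer this question for simple, AF, and unital graph $C^*$-algebras. In each case the missing information sits at the uncountable emitters. In Section~\ref{prelim-sec} we show that the $C^*$-algebra remembers these vertices: they correspond to the equivalence classes of pure states that are not determined by countably many of their values.

In Section~\ref{simple-sec} we prove in Theorem~\ref{t:simple} that a simple graph $C^*$-algebra is determined up to Morita equivalence by its ordered $K$-theory and the number of vertices emitting exactly $\lambda$ edges, for each uncountable $\lambda$. Theorem~\ref{t:range} gives the range of this invariant when there is an uncountable emitter. In Section~\ref{AF-sec} we prove in Theorem~\ref{t:AF} that an AF graph $C^*$-algebra is determined by its dimension group together with, for each uncountable emitter, a rank function and the family of classes of the edges it emits. These families cannot be replaced by their cardinalities, since they can encode stationary sets (Example~\ref{e:stationary}). Both classification theorems also decide isomorphism.

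We then return to the recognition problem. Theorem~\ref{t:drinen} shows that an AF-algebra is Morita equivalent to the $C^*$-algebra of a row-finite graph exactly when all of its unital corners are separable, so that such algebras are classified by their dimension groups. Finally, in Section~\ref{unital-sec} we extend the classification of \cite{ERRS} to all unital graph $C^*$-algebras. All results are proved in ZFC. We do not classify algebras that are neither simple, AF, nor unital, and we do not address the conjecture of \cite{EKRT}, which concerns separable algebras.

Several of the ideas we use have earlier sources. Realizing matrix operations by moves goes back to Franks \cite{Fr}. The closest predecessors of Section~\ref{simple-sec} are \cite{So} and \cite{RT}, which treat countable graphs with finitely many vertices, and Lemma~\ref{l:edges} is an analogue of the transitive closure theorem of \cite{ERS}. The transfinite induction in Section~\ref{AF-sec} is modeled on Hill's extension of Ulm's theorem to totally projective groups (see \cite{Fu}). Our matched families are a form of the braided families of Nazemian and Smertnig \cite{NS}, and rest on an argument of Kaplansky \cite{Kap}. Section~\ref{unital-sec} combines Pimsner's Toeplitz construction \cite{Pim} with the homogeneity theorem of Kishimoto, Ozawa, and Sakai \cite{KOS}.

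\section{Background and Preliminaries}\label{prelim-sec}

\subsection{Graphs and their algebras}

A \emph{graph} $E=(E^0,E^1,r,s)$ may have any number of vertices and edges. A vertex $v$ is \emph{regular} if $vE^1:=s^{-1}(v)$ is finite and nonempty. We write $v\geq w$ if there is a path from $v$ to $w$. The algebra $C^*(E)$ is universal for orthogonal projections $p_v$ and partial isometries $s_e$ with orthogonal ranges such that $s_e^*s_e=p_{r(e)}$, $s_es_e^*\leq p_{s(e)}$, and $p_v=\sum_{e\in vE^1}s_es_e^*$ for regular $v$. The universal $*$-algebra for these relations is the complex Leavitt path algebra $L(E)$, which is a dense subalgebra of $C^*(E)$.

Morita equivalence means the existence of an imprimitivity bimodule. An \emph{AF-algebra} is the closure of a directed union of finite-dimensional $C^*$-algebras. We write $\Z^{(X)}$ for the free abelian group on $X$.

\begin{defin}
Let $\Sigma_E$ be the set of vertices emitting uncountably many edges, and put $\kappa_\sigma:=|\sigma E^1|$ for $\sigma\in\Sigma_E$. For each uncountable cardinal $\lambda$, set
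\[
\nu_E(\lambda):=|\{\sigma\in\Sigma_E:\kappa_\sigma=\lambda\}|.
\]
\end{defin}

The following facts are standard for countable graphs \cite{DT1,DT2,To}. They pass to arbitrary graphs by taking direct limits over the countable subgraphs that contain all edges at each of their regular vertices and infinitely many edges at each of their infinite emitters (see \cite{Go}).

\begin{itemize}
\item[(F1)] Define $\partial_E:\Z^{(E^0_{\rm reg})}\to\Z^{(E^0)}$ by $\partial_Ev=\sum_{e\in vE^1}r(e)-v$. Then $v\mapsto[p_v]$ identifies $\coker\partial_E$ with $K_0(C^*(E))$, and $\ker\partial_E\cong K_1(C^*(E))$.
\item[(F2)] If $C^*(E)$ is simple, then $\emptyset$ and $E^0$ are the only saturated hereditary sets. If $E$ is strongly connected and has an infinite emitter, then $C^*(E)$ is simple.
\item[(F3)] $C^*(E)$ is AF if and only if $E$ is acyclic. In that case $L(E)$ is a directed union of finite-dimensional $C^*$-algebras, and a homomorphism of $C^*(E)$ that kills no $p_v$ is injective. The cone $K_0(C^*(E))_+$ is generated by the classes of $p_v-\sum_{e\in G}s_es_e^*$ with $G\subseteq vE^1$ finite.
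\end{itemize}

\subsection{Categories of projections}

By a \emph{category} we mean a $\C$-linear $*$-category with finite orthogonal sums in which each projection is the range projection of an isometry. Functors are linear and preserve adjoints. We write $x\cong y$ if there is a unitary $x\to y$, and $x\lesssim y$ if there is an isometry. For families of objects, $\bigoplus_ix_i\cong\bigoplus_jy_j$ means that there is a unitary matrix of morphisms with finitely many nonzero entries in each row and column. The family of $\lambda$ copies of $x$ is denoted $x^{(\lambda)}$.

A category can be presented by generators and relations: one forms the linear $*$-category so presented, and then adjoins sums and ranges of projections. Let $\cC(E)$ be generated by the objects $v\in E^0$ and isometries $s_e:r(e)\to s(e)$, where the isometries with a common target $v$ have orthogonal ranges, and these ranges sum to $1_v$ if $v$ is regular. This is the category of projections in matrices over $L(E)$. For finite $G\subseteq vE^1$, put $r(G):=\bigoplus_{e\in G}r(e)$. Let $s_G:r(G)\to v$ be the isometry with entries $s_e$, and let $v_G$ be the complement of its range.

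\begin{lemma}\label{l:cat}
An equivalence $\Phi:\cC(E)\to\cC(F)$ gives a Morita equivalence between $C^*(E)$ and $C^*(F)$ that sends $[x]$ to $[\Phi x]$ in $K_0$. If $\bigoplus_{v\in E^0}\Phi v\cong\bigoplus_{w\in F^0}w$, the same map is induced by an isomorphism $C^*(E)\to C^*(F)$ carrying $L(E)$ onto $L(F)$.
\end{lemma}

\begin{proof}
The $C^*$-norm of a morphism is the supremum of its norms under all functors to Hilbert spaces, so $\Phi$ is isometric. Hence $C^*(E)$ is the algebra of compact operators on the Hilbert $C^*(F)$-module defined by $\bigoplus_v\Phi v$. This module is full because $\Phi$ is essentially surjective. For the second claim, conjugate by the given unitary matrix.
\end{proof}

Suppose that an object $\sigma$ comes with a set of isometries into it, called its edges. To \emph{attach} a family $(x_i)$ at $\sigma$ is to adjoin isometries $s_i:x_i\to\sigma$ whose ranges are orthogonal to each other and to the existing edges. The following changes of presentation give equivalent categories. Any number of them may be made at once over a fixed category $\cD$.

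\begin{itemize}
\item[(T1)] Adjoin a new object $v$ together with a unitary $x\to v$, where $x\in\cD$.
\item[(T2)] Instead of adjoining a unitary $x\to y$, adjoin a unitary $x'\to y$, where $x\cong x'$ in $\cD$.
\item[(T3)] Instead of attaching $(x_i)$ at $\sigma$, attach $(y_j)$, where $\bigoplus x_i\cong\bigoplus y_j$ in $\cD$.
\end{itemize}
For (T3), the new generators are $\sum_is_iu_{ij}$, where $(u_{ij})$ is the unitary matrix.

\begin{lemma}\label{l:swindle}
Let $\lambda$ be infinite, let $o$ be an object, and let $(x_i)$ be a family of at most $\lambda$ objects.
\begin{itemize}
\item[(1)] If $x_i\lesssim o$ for all $i$, then $\bigoplus x_i\oplus o^{(\lambda)}\cong o^{(\lambda)}$.
\item[(2)] If $o\lesssim x_i$ for $\lambda$ many $i$, then $\bigoplus x_i\oplus o^{(\lambda)}\cong\bigoplus x_i$.
\end{itemize}
\end{lemma}

\begin{proof}
If $o\cong x_i\oplus y_i$, regrouping gives $x_i\oplus o^{(\aleph_0)}\cong o^{(\aleph_0)}$. Summing over $i$ proves (1). For (2), split off $o^{(\lambda)}$ and use $o^{(\lambda)}\oplus o^{(\lambda)}\cong o^{(\lambda)}$.
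\end{proof}

An object $x$ is \emph{large} if $y\lesssim x$ for every object $y$. The \emph{class} of an object is its image in the Grothendieck group of the monoid of objects modulo $\cong$. The next lemma is an argument of Cuntz \cite{Cu}.

\begin{lemma}\label{l:large}
If there is a large object, then each element of the Grothendieck group is the class of a large object, which is unique up to $\cong$.
\end{lemma}

\begin{proof}
The large objects form an ideal $M$ of the monoid. For $a,b\in M$ we can write $b=a+(a+c)$, so $a+M=M$. Thus $M$ is a group. If $z$ is its neutral element, then $x\mapsto x+z$ identifies the Grothendieck group with $M$.
\end{proof}

\subsection{Vacuum states}

Let $\sigma$ be an infinite emitter and $A=C^*(E)$. Let $\pi_\sigma$ be the representation on the Hilbert space with basis $\delta_\mu$, for paths $\mu$ ending at $\sigma$, in which $s_e$ sends $\delta_\mu$ to $\delta_{e\mu}$ if $r(e)=s(\mu)$ and to $0$ otherwise. The projection $\pi_\sigma(p_v)-\sum_{e\in vE^1}\pi_\sigma(s_es_e^*)$ has range $\C\delta_\sigma$ if $v=\sigma$ and is zero otherwise. Since $\delta_\sigma$ is cyclic, the $\pi_\sigma$ are irreducible and pairwise inequivalent.

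The \emph{vacuum state} $\omega_\sigma$ is the vector state of $\delta_\sigma$. By the Cauchy--Schwarz inequality, it is the only state that is $1$ on $p_\sigma$ and $0$ on $s_es_e^*$ for all $e\in\sigma E^1$. A closed right ideal is determined by the states vanishing on it, so
\begin{equation}\label{e:kernel}
N_\sigma:=\{a\in A:\omega_\sigma(aa^*)=0\}=(1-p_\sigma)A\oplus\bigoplus_{e\in\sigma E^1}s_eA.
\end{equation}

\begin{defin}
The \emph{character} of a pure state is the least infinite cardinal $\lambda$ such that it is determined among all states by its values on some set of at most $\lambda$ elements.
\end{defin}

By Kadison's transitivity theorem, equivalent pure states have the same character. We may therefore speak of the character of an irreducible representation.

\begin{propo}\label{p:character}
Up to equivalence, the irreducible representations of $C^*(E)$ with uncountable character are the $\pi_\sigma$ with $\sigma\in\Sigma_E$, and $\pi_\sigma$ has character $\kappa_\sigma$. A Morita equivalence between $C^*(E)$ and $C^*(F)$ gives a bijection $\sigma\mapsto\sigma'$ from $\Sigma_E$ to $\Sigma_F$ such that $\pi_\sigma$ corresponds to $\pi_{\sigma'}$ and $\kappa_\sigma=\kappa_{\sigma'}$. In particular, $\nu_E=\nu_F$.
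\end{propo}

\begin{proof}
We have seen that $\omega_\sigma$ has character at most $\kappa_\sigma$. Any set of fewer than $\kappa_\sigma$ elements lies in the $C^*$-subalgebra generated by the vertices and fewer than $\kappa_\sigma$ edges. Choose $e\in\sigma E^1$ outside this set of edges. A state that is $1$ on $s_es_e^*$ agrees with $\omega_\sigma$ on the subalgebra. Hence the character is $\kappa_\sigma$.

Let $\pi$ be irreducible and equivalent to no $\pi_\sigma$ with $\sigma\in\Sigma_E$. Then no $\omega_\sigma$ is a vector state of $\pi$, so
\begin{equation}\label{e:sum}
\pi(p_\sigma)=\sum_{e\in\sigma E^1}\pi(s_es_e^*)\quad\text{strongly, for all }\sigma\in\Sigma_E.
\end{equation}
Choose a vertex $v$ and a vector state $\omega$ with $\omega(p_v)=1$. The set $\Lambda$ of paths $\mu$ with $\omega(s_\mu s_\mu^*)>0$ is countable. So is the set $\Lambda'$ obtained by adding all paths $\mu e$ with $\mu\in\Lambda$ and $r(\mu)\notin\Sigma_E$.

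Suppose that a state $\psi$ agrees with $\omega$ on $s_\mu s_\eta^*$ for $\mu,\eta\in\Lambda'$. If $\mu\in\Lambda$ and $\mu e\notin\Lambda$, then $\psi(s_{\mu e}s_{\mu e}^*)=0$. This is clear if $r(\mu)\notin\Sigma_E$. Otherwise \eqref{e:sum} shows that the paths $\mu f\in\Lambda$ already account for all of $\psi(s_\mu s_\mu^*)$. Since $\psi(p_v)=1$, it follows that $\psi(s_\mu s_\mu^*)=0$ for every $\mu\notin\Lambda$. The Cauchy--Schwarz inequality gives $\psi=\omega$, so $\pi$ has countable character.

If $p$ is a projection in a $C^*$-algebra $B$, the states of $pBp$ are the states of $B$ that are $1$ on $p$. Thus an irreducible representation that does not kill $p$ has the same character as its compression to $pBp$. Applying this to vertex projections in a linking algebra shows that Morita equivalences preserve characters.
\end{proof}

\section{Simple graph $C^*$-algebras}\label{simple-sec}

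We classify the simple graph $C^*$-algebras in two steps. We first replace $\cC(E)$ by a category depending only on the cardinals $\kappa_\sigma$ and an integer matrix, with no positivity condition on the matrix (Proposition~\ref{p:normal}). We then realize infinitely many row and column operations at once (Lemma~\ref{l:moves}). Finitely many such operations suffice, whatever the size of the matrix.

\subsection{A normal form}

\begin{defin}
A graph $E$ is \emph{rich} if $\Sigma_E\neq\emptyset$ and each $\sigma\in\Sigma_E$ has the following two properties: $\sigma\geq v$ for every vertex $v$, and $r(e)\geq\sigma$ for $\kappa_\sigma$ many $e\in\sigma E^1$. A \emph{frame} is a rich graph in which all vertices outside $\Sigma_E$ are sinks.
\end{defin}

For a rich graph we write $\Sigma=\Sigma_E$ and $\kappa=\sup_\sigma\kappa_\sigma$, and we fix $o\in\Sigma$. Since $o$ reaches every vertex, $|E^0|\leq\kappa$. Each $\sigma\in\Sigma$ is large in $\cC(E)$, because $\sigma\oplus\sigma\lesssim\sigma$ and $v\lesssim\sigma$ for every vertex $v$.

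\begin{lemma}\label{l:edges}
Let $E$ be rich, and obtain $F$ by adding at most $\kappa_\sigma$ edges with source $\sigma$, for each $\sigma\in\Sigma$. Then there is an equivalence $\cC(E)\simeq\cC(F)$ fixing the vertices.
\end{lemma}

\begin{proof}
Obtain $E^+$ and $F^+$ by adding $\kappa_\sigma$ edges from each $\sigma\in\Sigma$ to $o$. Let $\cD$ be presented like $\cC(E)$, except that we keep no edge at $o$, and at each other $\sigma\in\Sigma$ we keep only the first edge of one shortest path to $o$. If $v\geq o$ in $E$, then $o\lesssim v$ in $\cD$, by induction on the distance.

We recover $\cC(E)$ from $\cD$ by attaching the ranges of the omitted edges. By Lemma~\ref{l:swindle}(2), the family attached at $\sigma$ absorbs $o^{(\kappa_\sigma)}$ in $\cD$. So (T3) gives $\cC(E)\simeq\cC(E^+)$, and likewise $\cC(F)\simeq\cC(F^+)$. Finally, Lemma~\ref{l:swindle}(1) and (T3), applied over $\cC(E)$, give $\cC(E^+)\simeq\cC(F^+)$.
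\end{proof}

\begin{defin}
Let $T$ be a frame with set of sinks $R$. For $a\in\Z^{(\Sigma\sqcup R)}$, let $\lrg{a}$ be a large object of $\cC(T)$ with class $a$. Given any homomorphism $\partial:\Z^{(R)}\to\Z^{(\Sigma\sqcup R)}$, let $\cA(\partial)$ be obtained from $\cC(T)$ by adjoining unitaries
\[
u_v:\lrg{v+\partial v}\longrightarrow v\qquad(v\in R).
\]
\end{defin}

Two frames with the same $\Sigma$, $R$, and $(\kappa_\sigma)$ can be compared with their union by Lemma~\ref{l:edges}. By Lemma~\ref{l:large} and (T2), the category $\cA(\partial)$ is therefore independent of all choices, including that of $T$, up to an equivalence fixing the vertices.

\begin{propo}\label{p:normal}
Suppose that $C^*(E)$ is simple and $\Sigma_E\neq\emptyset$. Then every vertex is large in $\cC(E)$. There is a graph $E'$, with the same uncountable emitters and the same $\kappa_\sigma$, whose other vertices are regular, such that
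\[
\cC(E)\simeq\cC(E')\simeq\cA(\partial_{E'}).
\]
The first equivalence takes vertices to sums of vertices, and the second fixes vertices.
\end{propo}

\begin{proof}
For $\sigma\in\Sigma_E$, the set of vertices that do not reach $\sigma$ is saturated and hereditary, and hence empty. Fix $o\in\Sigma_E$. The hereditary set $H=\{v:o\geq v\}$ contains $\Sigma_E$ and has saturation $E^0$. Each stage of the saturation is an application of (T1), so we may restrict $E$ to $H$. The restricted graph is strongly connected, and hence rich. Thus $o$ is large, and so is every vertex of the original graph.

Next we desingularize as in \cite{DT1}. If $v=v_0$ emits countably infinitely many edges $e_1,e_2,\dots$, replace them by new vertices $v_n$ and edges from $v_{n-1}$ to $v_n$ and to $r(e_n)$. This does not change the category, since $v_n$ represents $v_{\{e_1,\dots,e_n\}}$. The graph remains strongly connected, and the set $R$ of vertices outside $\Sigma$ now consists of regular vertices.

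Each $\sigma\in\Sigma$ reaches at most $\kappa_\sigma$ vertices by paths with no interior vertex in $\Sigma$. Using Lemma~\ref{l:edges}, add an edge from $\sigma$ to each of these vertices, and $\kappa_\sigma$ edges from $\sigma$ to $o$. Call the result $E'$. Its edges with source in $\Sigma$ form a frame $T$, and $\cC(E')$ is obtained from $\cC(T)$ by adjoining unitaries $r(vE'^1)\to v$ for $v\in R$.

Adjoin these unitaries in order of the distance from $v$ to $\Sigma$. Once those at distance less than $n$ are present, all vertices at distance less than $n$ are large. If $v$ is at distance $n$, then $r(vE'^1)$ is therefore large, and it has class $v+\partial_{E'}v$. By (T2) we may replace it by $\lrg{v+\partial_{E'}v}$. These changes of generators extend one another as $n$ grows, and their union is the required equivalence.
\end{proof}

\subsection{Row and column operations}

An automorphism of $\Z^{(X)}$ is \emph{elementary on} $S\subseteq X$ if it fixes $X\setminus S$ and has the form $x\mapsto x+h(x)$ on $S$, with $h(x)\in\Z^{(X\setminus S)}$. An equivalence \emph{induces} a homomorphism $\alpha$ if the image of each vertex $v$ has class $\alpha(v)$.

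\begin{lemma}\label{l:moves}
There are equivalences as follows.
\begin{itemize}
\item[(1)] $\cA(\partial)\simeq\cA(\partial\oplus(-1_{\Z^{(R')}}))$, fixing the old vertices, if $|R'|\leq\kappa$.
\item[(2)] $\cA(\partial)\simeq\cA(\partial\beta)$, fixing the vertices, if $\beta$ is an elementary automorphism of $\Z^{(R)}$.
\item[(3)] $\cA(\partial)\simeq\cA(\alpha\partial)$, inducing $\alpha$, if $\alpha$ is an automorphism of $\Z^{(\Sigma\sqcup R)}$ that is elementary on a set $S$ with $S\cap\Sigma=\emptyset$ or $S\supseteq\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Choose a map $v\mapsto\sigma(v)$ from $R'$ to $\Sigma$ whose fiber over $\sigma$ has at most $\kappa_\sigma$ elements. Enlarge $T$ by the sinks $v\in R'$, one edge from $\sigma(v)$ to each such $v$, and $\kappa_\sigma$ extra edges from each $\sigma$ to $o$. Choose all the large objects in $\cC(T)$. For $v\in R'$ the adjoined unitary is $\lrg{0}\to v$, so (T1) eliminates $v$ and leaves an edge with range $\lrg{0}$. The extra edges absorb these, by Lemma~\ref{l:swindle}(1) and (T3). What remains is $\cA(\partial)$.

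(2) Let $\beta$ be elementary on $S$. First adjoin the unitaries $u_w$ for $w\in R\setminus S$. The class of each such $\partial w$ is then zero, so $\lrg{v+\partial v}\cong\lrg{v+\partial\beta v}$ for $v\in S$. Now apply (T2).

(3) \textsc{Case I:} $S\subseteq R$. Let $T_0$ be a frame on $\Sigma\sqcup(R\setminus S)$. Build $T$ from $T_0$ as in (1), with one edge to each $v\in S$ and extra edges to $o$. Let $T'$ be a copy of $T$ in which the sinks $v\in S$ are renamed $v'$. Choose $H_v=\lrg{h(v)}$ in $\cC(T_0)$. Let $\cD$ be obtained from $\cC(T')$ by adjoining objects $v$ and unitaries
\[
v\oplus H_v\longrightarrow v'\qquad(v\in S).
\]
Eliminating $v'$ by (T1) turns the edge to $v'$ into two edges, with ranges $v$ and $H_v$. The extra edges absorb those with ranges $H_v$. Hence $\cD\simeq\cC(T)$, and the resulting functor $\cC(T')\to\cC(T)$ takes $\lrg{a}$ to $\lrg{\alpha a}$.

For $v\in S$ we have $v+\alpha\partial v=\alpha(v-h(v)+\partial v)$. For $v\in R\setminus S$ we have $v+\alpha\partial v=\alpha(v+\partial v)$. Thus all the unitaries defining $\cA(\alpha\partial)$ over $\cD$ may be taken to have domains in $\cC(T')$. For $v\in S$, call this domain $Y_v$, and use the unitary $Y_v\to v$ to eliminate $v$. This leaves a unitary $Y_v\oplus H_v\to v'$. Its domain is large in $\cC(T')$ and has class $v+\partial v$, read in $T'$. We have obtained the presentation of $\cA(\partial)$ over $T'$.

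\textsc{Case II:} $S=\Sigma$. Writing $h$ as a difference, we may assume that each $h(\sigma)\in\Z^{(R)}$ has nonnegative coefficients. Choose a frame $T'$ in which each $\sigma$ emits a finite set $G_\sigma$ of edges whose ranges add up to $h(\sigma)$. Delete these edges. For each edge $e$ with $r(e)=\sigma\in\Sigma$ and each $g\in G_\sigma$, add an edge from $s(e)$ to $r(g)$. The result is a frame $T$ with the same cardinals. There is an equivalence $\cC(T')\to\cC(T)$ fixing $R$ and sending $\sigma$ to $\sigma\oplus r(G_\sigma)$. Its inverse sends $\sigma$ to $\sigma_{G_\sigma}$, the retained edges to the restrictions of the $s_e$, and the added edges to $s_es_g$. It takes $\lrg{v+\partial v}$ to $\lrg{v+\alpha\partial v}$ for $v\in R$, so it extends as required.

In general, if $S\supseteq\Sigma$, then $\alpha$ is the product of automorphisms that are elementary on $\Sigma$ and on $S\setminus\Sigma$.
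\end{proof}

\begin{propo}\label{p:matrix}
Let $\partial_1$ and $\partial_2$ be defined over frames with the same $\Sigma$ and $(\kappa_\sigma)$. If $\ker\partial_1\cong\ker\partial_2$, then every isomorphism $\theta:\coker\partial_1\to\coker\partial_2$ is induced by an equivalence $\cA(\partial_1)\simeq\cA(\partial_2)$.
\end{propo}

\begin{proof}
Let $Q_i$ be the target of $\partial_i$, and let $q_i:Q_i\to\coker\partial_2$ be the quotient map, composed with $\theta$ if $i=1$. Stabilize both matrices by Lemma~\ref{l:moves}(1) with $|R'|=\kappa$. Both targets are then isomorphic to $Q_1\oplus Q_2\oplus\Z^{(\kappa)}$, with quotient maps $(q_1,0,0)$ and $(0,q_2,0)$. By freeness, each of these differs from $(q_1,q_2,0)$ by an automorphism. So there is an isomorphism $\alpha$ of the targets that induces $\theta$. It identifies the images of the two matrices. These images are free and the kernels are isomorphic, so there is also an isomorphism $\beta$ of the domains with $\partial_2=\alpha\partial_1\beta$. After relabeling the sinks, $\alpha$ and $\beta$ are automorphisms.

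Stabilize once more, and divide the new basis into countably many copies of the old one. Then
\[
\alpha\oplus1\oplus1\oplus\cdots=(\alpha\oplus\alpha^{-1}\oplus\alpha\oplus\cdots)(1\oplus\alpha\oplus\alpha^{-1}\oplus\cdots).
\]
By Whitehead's lemma, $\alpha\oplus\alpha^{-1}$ is a finite product of unitriangular $2\times2$ block matrices. Hence $\alpha\oplus1$ is a finite product of automorphisms that are elementary on the even copies or on the odd copies. The same argument applies to $\beta\oplus1$. Since $\Sigma$ lies in a single copy, parts (2) and (3) of Lemma~\ref{l:moves} apply to every factor.
\end{proof}

\subsection{Classification and the range of the invariant}

The \emph{scale} of a $C^*$-algebra is the set of $K_0$-classes of its projections.

\begin{theor}\label{t:simple}
Let $E$ and $F$ be arbitrary graphs such that $C^*(E)$ and $C^*(F)$ are simple.
\begin{itemize}
\item[(1)] The algebras are Morita equivalent if and only if $\nu_E=\nu_F$, their $K_1$-groups are isomorphic, and there is an order isomorphism $\theta:K_0(C^*(E))\to K_0(C^*(F))$.
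\item[(2)] They are isomorphic if and only if, in addition, $\theta$ can be chosen so that one of the following holds: $E^0$ and $F^0$ are finite and $\theta[1]=[1]$; or $E^0$ and $F^0$ have the same infinite cardinality and $\theta$ maps scale onto scale.
\end{itemize}
If $\Sigma_E\neq\emptyset$, the isomorphism in (2) can be chosen to induce $\theta$ and carry $L(E)$ onto $L(F)$.
\end{theor}

\begin{proof}
The set $E^0$ is finite exactly when $C^*(E)$ is unital. Otherwise $|E^0|$ is the least cardinality of an approximate unit, because each element is annihilated by all but countably many $p_v$. Together with Proposition~\ref{p:character}, this proves necessity. For sufficiency there are two cases.

\textsc{Case I:} $\Sigma_E\neq\emptyset$. Identify $\Sigma_E$ with $\Sigma_F$, preserving the $\kappa_\sigma$. Propositions~\ref{p:normal} and \ref{p:matrix}, with (F1), give an equivalence $\Phi:\cC(E)\to\cC(F)$ inducing $\theta$. Lemma~\ref{l:cat} now proves (1).

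Suppose that the vertex sets are finite. By (F1), the subgroup of the Grothendieck group of $\cC(F')$ generated by the vertices maps isomorphically onto $K_0$. It contains the classes of the large objects $\bigoplus_{v\in E^0}\Phi v$ and $\bigoplus_{w\in F^0}w$. If $\theta[1]=[1]$, these objects are isomorphic by Lemma~\ref{l:large}. If instead the vertex sets have infinite cardinality $\lambda$, then both families consist of $\lambda$ large objects, and both are isomorphic to $o^{(\lambda)}$ by Lemma~\ref{l:swindle}. In either situation Lemma~\ref{l:cat} proves (2).

\textsc{Case II:} $\Sigma_E=\Sigma_F=\emptyset$. The descendants of a vertex form a countable graph whose $C^*$-algebra $B$ is Morita equivalent to $C^*(E)$. It is AF or a Kirchberg algebra satisfying the UCT \cite{DT1}. So (1), and also (2) for countable vertex sets, follow from \cite{Ell,Ph}.

Suppose that $E^0$ is uncountable. We have $C^*(E)=\K(\bigoplus_vP_v)$, where the $P_v$ are full, finitely generated projective Hilbert $B$-modules. They fall into countably many isomorphism classes. Partition $E^0$ into countable sets, on each of which some class occurs infinitely often. By the stabilization theorems \cite{MP}, the sum over each set is isomorphic to $\ell^2(B)$. Thus $C^*(E)\cong B\otimes\K(\ell^2(E^0))$. The same holds for $F$, so (2) follows from (1).
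\end{proof}

\begin{theor}\label{t:range}
Let $(\kappa_\sigma)_{\sigma\in\Sigma}$ be a nonempty family of uncountable cardinals with supremum $\kappa$, and let $G_0$ and $G_1$ be abelian groups. There is a simple graph $C^*$-algebra with these cardinals and with $K_i\cong G_i$ if and only if
\begin{itemize}
\item[(1)] $G_1$ is free;
\item[(2)] $|G_0|$, $|G_1|$, and $|\Sigma|$ are at most $\kappa$; and
\item[(3)] the supremum $\kappa$ is attained if it is a regular cardinal.
\end{itemize}
\end{theor}

\begin{proof}
For necessity we may assume that the graph is rich, and then (1) and (2) follow from (F1). If $\kappa$ were regular and not attained, then $o$ would reach fewer than $\kappa$ vertices. This would give $|\Sigma|<\kappa$ and hence $\sup\kappa_\sigma<\kappa$.

For sufficiency, take a free presentation of $G_0$ of rank at most $\kappa$, and add the map $G_1\to0$ and the identity of $\Z^{(\kappa)}$. This gives $\partial:\Z^{(R)}\to\Z^{(\Sigma\sqcup R)}$ with $|R|=\kappa$, cokernel $G_0$, and kernel $G_1$. Let $E^0$ consist of the elements $x\in\Sigma\sqcup R$ and a copy $\bar x$ of each.

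By (3), choose $o\in\Sigma$ with $\kappa_o\geq\cf\kappa$, and choose $\Sigma_0\subseteq\Sigma$ of size at most $\cf\kappa$ on which the supremum is still $\kappa$. Draw $\kappa_\sigma$ edges from each $\sigma$ to $o$, and an edge from $o$ to each element of $\Sigma_0$. Draw an edge from $\Sigma_0$ to each vertex, using at most $\kappa_\sigma$ edges at $\sigma$. Give each $\bar x$ two loops and an edge to $x$. For $v\in R$, write $v+\partial v=a-b$ with $a,b\geq0$ and with $o$ occurring in $a$, and let $v$ emit edges whose ranges add up to $a+\bar b$.

The graph is strongly connected, so $C^*(E)$ is simple. We have $\partial_E\bar x=x+\bar x$, and after cancelling these relations against the generators $\bar x$, the map $\partial_E$ becomes $\partial$.
\end{proof}

\begin{examp}
Fix groups $G_0$ and $G_1$ of size at most $\aleph_1$, with $G_1$ free. Consider the simple graph $C^*$-algebras with these $K$-groups whose graphs have $\aleph_1$ edges and at least one uncountable emitter. Their Morita equivalence classes are indexed by $\nu_E(\aleph_1)\in\{1,2,3,\dots,\aleph_0,\aleph_1\}$.
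\end{examp}

\section{AF graph $C^*$-algebras}\label{AF-sec}

In this section all graphs are acyclic. We build equivalences by transfinite induction, adding countably many vertices and edges at a time. The main point is that an equivalence can be extended without changing it on the part already constructed (Proposition~\ref{p:step}).

Write $K(E)=K_0(C^*(E))$. By (F3), objects of $\cC(E)$ satisfy $x\cong y$ exactly when $[x]=[y]$, and $x\lesssim y$ exactly when $[x]\leq[y]$. In particular, two isometries $x\to y$ differ by a unitary of $y$. We refer to these facts as \emph{cancellation}.

\subsection{The invariant}

\begin{defin}
Two families $(a_i)$ and $(b_j)$ of positive elements of an ordered group are \emph{matched} if their index sets have partitions into countable \emph{blocks} $I_t$ and $J_t$ with the following property: each finite sum of terms from $I_t$ is dominated by a finite sum of terms from $J_t$, and conversely. No index is repeated in these sums. The families are \emph{almost matched} if they are matched after countably many terms are removed from each.
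\end{defin}

\begin{lemma}\label{l:matched}
For families $(x_i)$ and $(y_j)$ of objects of $\cC(E)$, the following are equivalent:
\begin{itemize}
\item[(1)] The families $([x_i])$ and $([y_j])$ are matched.
\item[(2)] $\bigoplus x_i\cong\bigoplus y_j$.
\item[(3)] The corresponding direct sums of Hilbert $C^*(E)$-modules are isomorphic.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (1). In each block choose exhausting partial sums with $X_1\lesssim Y_1\lesssim X_2\lesssim\cdots$. By cancellation the isometries can be chosen so that consecutive composites are the inclusions. They define the matrix required in (2).

Clearly (2) implies (3). A unitary as in (3) has countably many nonzero entries in each row and column, so it is block diagonal with countable blocks. Within a block, a finite subsum on one side is the range of a compact projection, and so embeds in a finite subsum on the other side. This gives (1).
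\end{proof}

\begin{defin}
For $\sigma\in\Sigma_E$, let $\rho_\sigma:K(E)_+\to\{0,1,2,\dots,\infty\}$ be given by the rank under $\pi_\sigma$, and let $d_\sigma$ be the family $([r(e)])_{e\in\sigma E^1}$.
\end{defin}

Since $E$ is acyclic, $\rho_\sigma[\sigma]=1$ and $\rho_\sigma[r(e)]=0$ for $e\in\sigma E^1$.

A subgraph $E'\subseteq E$ is \emph{complete} if it contains all edges emitted by its vertices outside $\Sigma_E$, and infinitely many edges emitted by each of its vertices in $\Sigma_E$. By (F3), $\cC(E')$ is then a subcategory of $\cC(E)$.

\begin{lemma}\label{l:facts}
Let $E'\subseteq E$ be complete, and let $\sigma\in\Sigma_E$.
\begin{itemize}
\item[(1)] The map $K(E')\to K(E)$ is injective.
\item[(2)] If $g\in K(E)_+$ and $\rho_\sigma(g)\neq0$, then $g\geq[\sigma_G]$ for some finite $G\subseteq\sigma E^1$.
\item[(3)] If $a:y\to\sigma$ is a morphism of $\cC(E')$ and $\rho_\sigma[y]=0$, then $a=s_Gs_G^*a$ for some finite $G\subseteq\sigma E'^1$.
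\end{itemize}
\end{lemma}

\begin{proof}
(1) Suppose that $\partial_Ec\in\Z^{(E'^0)}$. If the support of $c$ is not contained in $E'^0$, choose a vertex $v$ that is maximal for $\geq$ among those of the support outside $E'^0$. Then $v$ has coefficient $-c_v\neq0$ in $\partial_Ec$, a contradiction. Now use (F1).

(2) By (F3), $g$ dominates some $[w_G]$ of nonzero rank. So there is a path from $w$ to $\sigma$ that does not begin with an edge of $G$. Either $w=\sigma$, or this path shows that $\sigma\lesssim w_G$.

(3) By acyclicity, $aa^*$ is a linear combination of $p_\sigma$ and terms $s_\mu s_\eta^*$, where $\mu$ and $\eta$ are paths of positive length in $E'$. The coefficient of $p_\sigma$ is $\omega_\sigma(aa^*)=0$. Let $G$ consist of the first edges of these paths.
\end{proof}

\subsection{Extending equivalences}

Throughout this subsection we fix an order isomorphism $\theta:K(E)\to K(F)$ and a bijection $\sigma\mapsto\sigma'$ from $\Sigma_E$ to $\Sigma_F$ such that
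\begin{equation}\label{e:hyp}
\rho_{\sigma'}\circ\theta=\rho_\sigma\quad\text{and}\quad\theta(d_\sigma)\text{ is almost matched with }d_{\sigma'}\qquad(\sigma\in\Sigma_E).
\end{equation}
Choose partitions witnessing this,
\[
\sigma E^1=X_\sigma\sqcup\bigsqcup_tX_{\sigma,t},\qquad\sigma'F^1=Y_\sigma\sqcup\bigsqcup_tY_{\sigma,t},
\]
where $X_\sigma$ and $Y_\sigma$ are the countable exceptional sets. Move countably many pairs of blocks into these sets. By Lemma~\ref{l:facts}(2), we can arrange in this way that they are infinite, that for each finite $G\subseteq X_\sigma$ there is a finite $G'\subseteq Y_\sigma$ with $[\sigma'_{G'}]\leq\theta[\sigma_G]$, and that the symmetric statement holds.

\begin{defin}
A pair $(E',F')$ of complete subgraphs is \emph{admissible} if the following conditions, and their counterparts for $\theta^{-1}$, hold.
\begin{itemize}
\item[(a)] If $\sigma\in\Sigma_E\cap E'^0$, then $\sigma'\in F'^0$. The set $\sigma E'^1$ is the union of $X_\sigma$ and some blocks, and $\sigma'F'^1$ is the union of $Y_\sigma$ and the corresponding blocks.
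\item[(b)] If $v\in E'^0\setminus\Sigma_E$ and $G\subseteq vE^1$ is finite, then $\theta[v_G]\in K(F')_+$.
\item[(c)] If $\sigma\in\Sigma_E\cap E'^0$ and $G\subseteq X_\sigma$ is finite, then $\theta[\sigma_G]-[\sigma'_{G'}]\in K(F')_+$ for some finite $G'\subseteq Y_\sigma$.
\item[(d)] If $X_{\sigma,t}\subseteq E'^1$ and $G\subseteq X_{\sigma,t}$ is finite, then $[r(G')]-\theta[r(G)]\in K(F')_+$ for some finite $G'\subseteq Y_{\sigma,t}$.
\end{itemize}
\end{defin}

The pair $(E,F)$ is admissible, and so is any union of admissible pairs. Each vertex or block imposes countably many requirements, and by (F3) each requirement is met by including countably many vertices and edges. Hence every vertex and edge belongs to a countable admissible pair.

Let $(E',F')\subseteq(E'',F'')$ be admissible pairs, and let $\Phi:\cC(E')\to\cC(F')$ be an equivalence inducing $\theta$. We call the vertices and edges of the smaller pair \emph{old}, and the others \emph{new}. A \emph{finite stage} of $E''$ is a subgraph $D\supseteq E'$ with finitely many new vertices and edges, in which each regular vertex of $E$ emits all of its edges or none.

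For a finite stage, $\cC(D)$ is formed by imposing the sum relation only at the regular vertices of $E$ that emit edges in $D$. It is a subcategory of $\cC(E'')$. Indeed, any other vertex $v$ emitting a finite nonempty set $G$ can be made regular by adding an edge to a new sink representing $v_G\neq0$, and then (F3) applies. The same definitions are used for $F''$.

\begin{lemma}\label{l:exist}
For every finite stage $D$ of $E''$, the functor $\Phi$ extends to a functor $\phi:\cC(D)\to\cC(F'')$ inducing $\theta$.
\end{lemma}

\begin{proof}
By (b) and (c), we can choose an object $\phi(v)$ of class $\theta[v]$ for each new vertex $v$. Let $G=vD^1$. We claim that $\theta[v_G]\in K(F'')_+$. If $v\notin\Sigma_E$, this is (b). If $v=\sigma\in\Sigma_E$, split $G$ along the partition of $\sigma E^1$ and add the relations in (c) and (d). This gives $\theta[\sigma_G]\geq[\sigma'_{G'}]\geq0$ in $K(F'')$ for a finite $G'\subseteq\sigma'F''^1$. By cancellation there is an isometry $\bigoplus_{e\in G}\phi(r(e))\to\phi(v)$, which is unitary if $v$ is regular and $G\neq\emptyset$. This defines $\phi$ on the edges emitted by new vertices.

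Now let $G$ be the set of new edges of $D$ at an old vertex $\sigma\in\Sigma_E$. By (c), there is an isometry $\sigma'_{G_0}\to\Phi\sigma$ in $\cC(F')$ with $G_0\subseteq Y_\sigma$ finite. Extend it by zero to $j:\sigma'\to\Phi\sigma$. By (d), there is an isometry $t:\bigoplus_{e\in G}\phi(r(e))\to\sigma'$ that factors through finitely many new edges at $\sigma'$. Put $\phi(s_G)=jt$, which is an isometry.

If $f\in\sigma E'^1$, then the domain of $j^*\Phi(s_f)$ has rank zero at $\sigma'$. By Lemma~\ref{l:facts}(3), this morphism factors through old edges, so $t^*j^*\Phi(s_f)=0$. Thus $\phi(s_G)$ is orthogonal to the images of all the old edges, as required.
\end{proof}

\begin{lemma}\label{l:unique}
Let $D$ be a finite stage of $E''$. Let $\psi:\cC(D)\to\cC(E'')$ be a functor that is the identity on $\cC(E')$ and preserves the classes of vertices. Then there is an automorphism $\beta$ of $\cC(E'')$, fixing $\cC(E')$ and all vertices, such that $\beta\psi$ is naturally unitarily isomorphic to the inclusion. The natural isomorphism is the identity on $\cC(E')$.
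\end{lemma}

\begin{proof}
List the finitely many vertices of $D$ that are new or emit a new edge, so that $w$ precedes $v$ whenever $v\geq w$ in $E$ and $v\neq w$. We treat them in turn, arranging that $\psi$ fixes the current vertex $v$ and the edges in $vD^1$. When we reach $v$, the ranges of these edges are already fixed.

Suppose that $v$ is new. Then $vD^1$ is finite, and cancellation gives a unitary $u:\psi(v)\to v$ with $u\psi(s_e)=s_e$ for $e\in vD^1$. Conjugate $\psi$ by $u$ at $v$. This changes no generator that is old or has been treated.

Suppose that $v=\sigma$ is old, and let $G_0$ be the set of new edges in $\sigma D^1$. The isometry $\psi(s_{G_0})$ is orthogonal to the old edges. By Lemma~\ref{l:facts}(3), it equals $s_Ga$, where $G\supseteq G_0$ is a finite set of new edges of $E''$ and $a:r(G_0)\to r(G)$ is an isometry. Choose a unitary $u$ of $r(G)$ such that $ua$ is the inclusion.

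Define an endofunctor $\beta$ of $\cC(E'')$ by $\beta(s_G)=s_Gu$, fixing all other generators. No path starting at the range of an edge of $G$ returns to $\sigma$. So $u$ and $a$ involve no edges emitted by $\sigma$, and $\beta$ fixes them. Hence $\beta$ has the inverse $s_G\mapsto s_Gu^*$, and
\[
\beta\psi(s_{G_0})=s_Gua=s_{G_0}.
\]
Replace $\psi$ by $\beta\psi$. Again no old or treated generator is changed.
\end{proof}

\begin{propo}\label{p:step}
If there are only countably many new vertices and edges, then $\Phi$ extends to an equivalence $\cC(E'')\to\cC(F'')$ inducing $\theta$.
\end{propo}

\begin{proof}
After adding isomorphic copies of objects, we may use $\Phi$ to identify $\cC(E')$ and $\cC(F')$ with one category $\cC_0$. Lemmas~\ref{l:exist} and \ref{l:unique} also hold with $E$ and $F$ interchanged.

A functor $\phi:\cC(D)\to\cC(F'')$ extending $\Phi$ and inducing $\theta$ takes values in $\cC(C)$ for all sufficiently large finite stages $C$ of $F''$. Lemma~\ref{l:exist} gives $\psi:\cC(C)\to\cC(E'')$ inducing $\theta^{-1}$. By Lemma~\ref{l:unique}, we may compose $\psi$ with an automorphism so that $\psi\phi$ is isomorphic to the inclusion. Repeating this in alternate directions gives
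\[
\cC(D_1)\xrightarrow{\phi_1}\cC(C_1)\xrightarrow{\psi_1}\cC(D_2)\xrightarrow{\phi_2}\cC(C_2)\longrightarrow\cdots,
\]
where the finite stages exhaust $E''$ and $F''$, and consecutive composites are isomorphic to the inclusions over $\cC_0$. Replacing the connecting functors of a sequence by isomorphic ones changes its direct limit only by an equivalence. So both $\cC(E'')$ and $\cC(F'')$ are equivalent over $\cC_0$ to the limit of this sequence. The resulting equivalence is isomorphic to $\phi_n$ on $\cC(D_n)$, and hence induces $\theta$.
\end{proof}

\subsection{Classification and recognition}

\begin{theor}\label{t:AF}
Let $E$ and $F$ be arbitrary acyclic graphs, and let $\theta:K_0(C^*(E))\to K_0(C^*(F))$ be an order isomorphism.
\begin{itemize}
\item[(1)] $\theta$ is induced by a Morita equivalence if and only if there is a bijection $\sigma\mapsto\sigma'$ from $\Sigma_E$ to $\Sigma_F$ satisfying \eqref{e:hyp}.
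\item[(2)] $\theta$ is induced by an isomorphism if and only if, in addition, $(\theta[p_v])_{v\in E^0}$ and $([p_w])_{w\in F^0}$ are matched. The isomorphism can then be chosen to carry $L(E)$ onto $L(F)$.
\end{itemize}
\end{theor}

\begin{proof}
Put $A=C^*(E)$ and $B=C^*(F)$. Suppose that an imprimitivity bimodule $X$ induces $\theta$. The bijection of Proposition~\ref{p:character} satisfies $\rho_{\sigma'}\circ\theta=\rho_\sigma$. Let $J=\ker\pi_\sigma$ and $J'=\ker\pi_{\sigma'}$, so that $JX=XJ'$. Since $\pi_\sigma(p_\sigma)$ has rank one, \eqref{e:kernel} gives $p_\sigma J=p_\sigma N_\sigma=\bigoplus_es_eA$, and similarly for $\sigma'$.

By Lemma~\ref{l:facts}(2), $p_\sigma X\cong(p_{\sigma'}-\sum_{f\in G}s_fs_f^*)B\oplus M$ for a finite set $G$ and a finitely generated projective module $M$. The rank of $M$ at $\sigma'$ is zero, so $MJ'=M$. Multiplying by $J'$ gives
\[
\bigoplus_{e\in\sigma E^1}p_{r(e)}X\cong M\oplus\bigoplus_{f\in\sigma'F^1\setminus G}p_{r(f)}B.
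\]
By Lemma~\ref{l:matched}, $\theta(d_\sigma)$ and $d_{\sigma'}$ are almost matched. Necessity in (2) follows from the same lemma, because $A=\bigoplus_vp_vA$ as a Hilbert module.

Conversely, assume \eqref{e:hyp}. Taking unions along a well-ordered family of countable admissible pairs gives a continuous chain of admissible pairs from $(\emptyset,\emptyset)$ to $(E,F)$, with countable increments. Apply Proposition~\ref{p:step} at successor ordinals and take unions at limit ordinals. An increasing union of fully faithful, essentially surjective functors has the same properties, so we obtain an equivalence $\cC(E)\to\cC(F)$ inducing $\theta$. Lemmas~\ref{l:cat} and \ref{l:matched} finish the proof.
\end{proof}

The next example adapts the use of stationary sets in the theory of almost free groups \cite{EM}.

\begin{examp}\label{e:stationary}
Let $S$ be a set of nonzero countable ordinals. The graph $E_S$ has vertices $o$, $a_\xi$ for $\xi<\omega_1$, and $b_\eta$ for $0<\eta<\omega_1$. There are $\aleph_0$ edges from $o$ to each $a_\xi$, from $a_\xi$ to $b_\eta$ whenever $\xi<\eta$, and from $o$ to $b_\eta$ whenever $\eta\in S$. By (F1) and (F3), the scaled ordered $K_0$-group does not depend on $S$. Neither do the uncountable emitters, their cardinals, or the functions $\rho_\sigma$. We show that $S$ is determined modulo nonstationary sets by the Morita equivalence class of $C^*(E_S)$.

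Suppose that $\theta$ is induced by a Morita equivalence from $C^*(E_S)$ to $C^*(E_{S'})$. Then $o'=o$, because $o$ is the only uncountable emitter whose rank function is finite everywhere. Also, $\theta$ permutes the $[b_\eta]$, which are the minimal nonzero positive elements. In each graph, let $I_\delta$ be the set of edges from $o$ to vertices with index less than $\delta$. For all $\delta$ in a closed unbounded set, $\theta$ permutes $\{[b_\eta]:\eta<\delta\}$, and the two sets $I_\delta$ consist of the exceptional sets and corresponding blocks for $d_o$.

For such $\delta$, consider the $[b_\eta]$ that lie below no $[r(e)]$ with $e\in oE_S^1\setminus I_\delta$. By Riesz decomposition, $\theta$ carries this set onto the corresponding set for $S'$. But the set is $\{[b_\eta]:\eta<\delta\}$ if $\delta\in S$, and $\{[b_\eta]:\eta\leq\delta\}$ otherwise. Hence $\delta\in S$ exactly when $\delta\in S'$.

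Since $\omega_1$ splits into $\aleph_1$ disjoint stationary sets, these graphs give $2^{\aleph_1}$ Morita equivalence classes.
\end{examp}

Drinen's theorem does not extend to all AF-algebras. By Proposition~\ref{p:normal}, the graph of a simple AF graph $C^*$-algebra has no uncountable emitter, so the algebra has separable unital corners. An uncountable tensor product of copies of $\mathsf{M}_2$ is therefore not Morita equivalent to a graph $C^*$-algebra. For row-finite graphs, nonseparable corners are the only obstruction.

\begin{theor}\label{t:drinen}
An AF-algebra $A$ is Morita equivalent to the $C^*$-algebra of a row-finite graph if and only if $pAp$ is separable for every projection $p\in A$.
\end{theor}

\begin{proof}
In a row-finite graph, a finite set of vertices has countably many descendants. Every projection in a matrix algebra over $C^*(E)$ is equivalent to a subprojection of a finite direct sum of vertex projections. This proves necessity.

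For sufficiency we construct row-finite acyclic graphs $E_\alpha$, each hereditary in the later ones. We also construct nonzero finitely generated projective Hilbert $A$-modules $P_v$, and isometries $s_e:P_{r(e)}\to P_{s(e)}$ that satisfy the Cuntz--Krieger relations and generate $\K(X_\alpha)$, where $X_\alpha=\bigoplus_{v\in E_\alpha^0}P_v$. By (F3), $C^*(E_\alpha)$ is then Morita equivalent to the ideal $I$ generated by the inner products on $X_\alpha$. We start with the empty graph, take unions at limit ordinals, and stop when $I=A$.

If $I\neq A$, choose a projection $p\notin I$ and finite-dimensional algebras $\C p=D_0\subseteq D_1\subseteq\cdots$ with dense union in $pAp$. In each simple summand of each $D_n$ that is not contained in $I$, choose a minimal projection $q$. Add a vertex of level $n$ with module $qA$. In $D_{n+1}$, the projection $q$ is the sum of a projection in $I$ and one or more projections equivalent to chosen ones. By (F3), the module of the projection in $I$ is a finite sum of old modules $P_v$. These decompositions define the finitely many edges emitted by the new vertex. For the edges to level $n+1$ we use partial isometries in $D_{n+1}$.

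Let $e_n$ be the unit of $D_n\cap I$. The paths from $p$ to level $n$ give matrix units for $D_n(p-e_n)$. The paths from $p$ of length at most $n$ that stop on entering $E_\alpha$ have range projections summing to $e_n$. Since $(e_n)$ is an approximate unit for $pIp$, the algebra generated by the enlarged family contains $\K(X_\alpha,pA)$. It therefore contains $pIp$, and hence $pAp$. Every new vertex is reached from $p$, so this algebra is all of $\K(X_{\alpha+1})$. The ideal grows at each step, so the construction terminates.
\end{proof}

Since row-finite graphs have no uncountable emitters, Theorem~\ref{t:AF} gives the following.

\begin{corol}
Let $A$ and $B$ be AF-algebras, of any density, whose unital corners are separable. Then every order isomorphism $K_0(A)\to K_0(B)$ is induced by a Morita equivalence.
\end{corol}

\section{Unital graph $C^*$-algebras}\label{unital-sec}

In this section all graphs have finitely many vertices. We describe $C^*(E)$ in terms of a separable subalgebra and finitely many of its pure states. To compare two such descriptions we must move several pure states at once. For one state, the next lemma is \cite[Theorem~1.1]{KOS}, which builds on \cite{FKK}.

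\begin{lemma}\label{l:KOS}
Let $A$ be separable and unital. Let $\omega_1,\dots,\omega_n$ and $\omega'_1,\dots,\omega'_n$ be two lists of pairwise inequivalent pure states, such that the GNS representations of $\omega_i$ and $\omega'_i$ have the same kernel for each $i$. Then there is an approximately inner automorphism $\gamma$ with $\omega'_i\circ\gamma=\omega_i$ for all $i$.
\end{lemma}

\begin{proof}
By induction we may assume that $\omega'_i=\omega_i$ for $i<n$. Let $(\pi_i,\xi_i)$ be the GNS representations of these states, and call a unitary \emph{neutral} if it fixes $\xi_i$ for all $i<n$. If the GNS image of $\omega_n$ contains a nonzero compact operator, then $\omega_n$ and $\omega'_n$ are equivalent, and Kadison's transitivity theorem gives a neutral unitary that conjugates them.

Otherwise, the intertwining argument of \cite[Section~2]{KOS} moves $\omega'_n$ to $\omega_n$. Each step involves a pure state $\omega$ equivalent to $\omega_n$ or $\omega'_n$, a finite set $\mathcal F\subseteq A$ (empty at the first step), a number $\varepsilon>0$, and a weak$^*$ open set $U$. It supplies a continuous path of unitaries with
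\[
u_0=1,\qquad\|[u_t,x]\|<\varepsilon\quad(x\in\mathcal F,\ 0\leq t\leq1),\qquad\omega\circ\Ad u_1\in U.
\]
The automorphism is built from limits of conjugations by products of the endpoints $u_1$. So it suffices to find a neutral unitary $v$ with $\|[v,x]\|<\varepsilon$ for $x\in\mathcal F$ and $\omega\circ\Ad v\in U$.

Let $\pi$ be the GNS representation of $\omega$. We use \cite[Property~1.3]{KOS}, which is proved there for all $C^*$-algebras. Given a finite-rank projection $Q$, a finite set $\mathcal G\subseteq A$, and $\delta>0$, it provides $x_1,\dots,x_k\in A$ with $\|\sum x_jx_j^*\|\leq1$, with $\pi(\sum x_jx_j^*)Q=Q$, and with $\|[a,\sum x_jhx_j^*]\|\leq\delta\|h\|$ for $a\in\mathcal G$ and $h\in A$. By transitivity, choose $0\leq h\leq1$ that acts as the identity on the ranges of the $\pi(x_j^*)Q$ and kills the vectors $\pi_i(x_j^*)\xi_i$. The elements $\sum x_jhx_j^*$ give a central sequence of positive contractions $b_l$ such that $\pi(b_l)\to1$ strongly and $\pi_i(b_l)\xi_i=0$ for $i<n$.

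Subdivide the path, writing $u_{k/m}=u_{(k-1)/m}e^{ih_k}$ with $h_k$ small and self-adjoint. Let $f_k:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,(k-1)/m]$ and to $1$ on $[k/m,1]$. Put
\[
w(t)=\prod_{k=1}^m\exp\big(if_k(t)^2h_k\big),\qquad v_l=\prod_{k=1}^m\exp\big(if_k(b_l)h_kf_k(b_l)\big).
\]
For large $m$ we have $\sup_t\|[w(t),x]\|<\varepsilon$ for $x\in\mathcal F$. The sequence $(b_l)$ defines a homomorphism $C([0,1],A)\to\ell^\infty(A)/c_0(A)$ taking $w$ to $(v_l)$, so $\limsup_l\|[v_l,x]\|<\varepsilon$. Each $v_l$ is neutral, and $\pi(v_l)\to\pi(u_1)$ strongly. Thus we may take $v=v_l$ for large $l$.
\end{proof}

\begin{defin}
Let $E_c\subseteq E$ be obtained by keeping only $\aleph_0$ edges from $v$ to $w$ whenever there are infinitely many. For $\sigma\in\Sigma_E$, let $P_\sigma$ be the kernel of the representation $\pi_\sigma$ of $C^*(E_c)$. For uncountable $\lambda$, let $I_\sigma(\lambda)$ be the ideal of $C^*(E_c)$ generated by those $p_w$ for which $E$ has at least $\lambda$ edges from $\sigma$ to $w$.

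A correspondence between the gauge-invariant ideals of $C^*(E_c)$ and $C^*(F_c)$ \emph{preserves the markings} if there is a bijection $\sigma\mapsto\sigma'$ from $\Sigma_E$ to $\Sigma_F$ such that $P_\sigma$ corresponds to $P_{\sigma'}$, and $I_\sigma(\lambda)$ corresponds to $I_{\sigma'}(\lambda)$ for all uncountable $\lambda$.
\end{defin}

These ideals are gauge invariant, and $\lambda\mapsto I_\sigma(\lambda)$ takes finitely many values. We write $\mathrm{FK}^+_{\mathcal R}$ for the ordered reduced filtered $K$-theory over the space of gauge-invariant prime ideals. For countable graphs with finitely many vertices, the main theorem of \cite{ERRS} says that every isomorphism of $\mathrm{FK}^+_{\mathcal R}$ preserving the class of the unit lifts to an isomorphism of $C^*$-algebras. The lift induces the given correspondence of gauge-invariant ideals.

\begin{theor}\label{t:unital}
Let $E$ and $F$ be graphs with finitely many vertices and any number of edges. The following are equivalent:
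\begin{itemize}
\item[(1)] $C^*(E)\cong C^*(F)$.
\item[(2)] There is an isomorphism $C^*(E_c)\to C^*(F_c)$ preserving the markings.
\item[(3)] There is an isomorphism $\mathrm{FK}^+_{\mathcal R}(C^*(E_c))\to\mathrm{FK}^+_{\mathcal R}(C^*(F_c))$ preserving the class of the unit and the markings.
\end{itemize}
\end{theor}

\begin{proof}
Conditions (2) and (3) are equivalent by \cite{ERRS}.

Let $\phi:C^*(E)\to C^*(F)$ be an isomorphism, and take the bijection $\sigma\mapsto\sigma'$ from Proposition~\ref{p:character}. By transitivity, we may compose $\phi$ with an inner automorphism so that $\omega_{\sigma'}\circ\phi=\omega_\sigma$ for all $\sigma\in\Sigma_E$. Then $\phi(N_\sigma)=N_{\sigma'}$.

Let $I$ be an ideal of $C^*(E)$ and let $\lambda$ be uncountable. By \eqref{e:kernel}, the Hilbert module $N_\sigma/N_\sigma I$ is generated by fewer than $\lambda$ elements exactly when $p_{r(e)}\notin I$ for fewer than $\lambda$ edges $e\in\sigma E^1$. As $E^0$ is finite, this means that $I\supseteq I_\sigma(\lambda)$. Hence $\phi$ carries the ideal generated by $I_\sigma(\lambda)$ onto the ideal generated by $I_{\sigma'}(\lambda)$.

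By alternately adding countably many edges, we may enlarge $E_c$ and $F_c$ so that $\phi(C^*(E_c))=C^*(F_c)$. We may also include witnesses for the finitely many ideal memberships just obtained, so that $\phi(I_\sigma(\lambda))=I_{\sigma'}(\lambda)$. This does not change $E_c$ or $F_c$ up to an isomorphism fixing the vertices. Vacuum states restrict to vacuum states, so $\phi(P_\sigma)=P_{\sigma'}$ as well. Thus (1) implies (2).

Assume (2), and identify $C^*(E_c)$ and $C^*(F_c)$ with one algebra $A$. Approximately inner automorphisms fix all ideals, so by Lemma~\ref{l:KOS} we may assume that $\omega_\sigma=\omega_{\sigma'}$ on $A$ for all $\sigma$. The algebra $C^*(E)$ is universal for a unital copy of $A$ and elements $s_e$, for $e\in E^1\setminus E_c^1$, satisfying
\[
s_e^*as_f=\delta_{e,f}\,\omega_{s(e)}(a)\,p_{r(e)}\qquad(a\in A).
\]
Indeed, these relations hold in $C^*(E)$, and they imply the missing Cuntz--Krieger relations. Put $X_\sigma=\bigoplus_{e\in\sigma E^1\setminus E_c^1}p_{r(e)}A$. Equivalently, $C^*(E)$ is universal for $A$ and right $A$-linear maps $t_\sigma$ on $X_\sigma$ such that
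\[
t_\sigma(x)^*a\,t_\tau(y)=\delta_{\sigma,\tau}\,\omega_\sigma(a)\,\langle x,y\rangle.
\]
The same description applies to $F$, with modules $X_{\sigma'}$. It remains to show that $X_\sigma\cong X_{\sigma'}$.

The module $X_\sigma$ is a finite sum of modules $(p_wA)^{(\lambda)}$, where $\lambda$ is uncountable and $p_w\in I_\sigma(\lambda)=I_{\sigma'}(\lambda)$. Let $q$ be the sum of the vertex projections generating $I_{\sigma'}(\lambda)$. Then $p_wA$ is a summand of a finite multiple of $qA$, and $(qA)^{(\lambda)}$ is a summand of $X_{\sigma'}$. By Lemma~\ref{l:swindle}(1), $X_{\sigma'}$ absorbs $(p_wA)^{(\lambda)}$. Hence $X_\sigma\oplus X_{\sigma'}\cong X_{\sigma'}$, and by symmetry this module is also isomorphic to $X_\sigma$. Thus (2) implies (1).
\end{proof}

\end{document}
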